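\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\mbar}{{\overline{M}}}
\newcommand{\fm}{\mathfrak{M}}
\newcommand{\so}{{\mathcal{O}}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ev}{{\operatorname{ev}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A short proof of the reconstruction theorem]
{A short proof of the reconstruction theorem in quantum cohomology
and quantum $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lee--Pandharipande reconstruction of genus 0 descendent invariants
from 1-point invariants is reproved. The underlying divisor relations are
read off from Vieta's formula for the product of the roots of a polynomial.
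A telescoping sum turns them into a quadratic recursion which clears a
marking in one step, in cohomology and in $K$-theory alike.
The recursion is illustrated for $\pp^1$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Divisor relations}\label{s:div}
Let $M=\mbar_{0,n}(X,\beta)$ be the stack of genus 0 stable maps to a
nonsingular complex projective variety $X$. Lee and Pandharipande \cite{lp}
found two relations between the line bundles attached to different markings,
and deduced a reconstruction theorem from them. Our aim is to prove both
results more simply.

Denote the marked points by $p_a$, their cotangent line bundles by $\cl_a$,
and put $\psi_a=c_1(\cl_a)$. The degree of $L\in\Pic(X)$ on $\beta$ is written
$\la\beta,L\ra$. Fix markings $i\neq j$. A node separating $p_i$ from $p_j$
divides the markings and the degree, and so has a \emph{type}
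\[
 D=(S_1,\beta_1\,|\,S_2,\beta_2),\qquad
 i\in S_1,\quad j\in S_2,\quad \beta_1+\beta_2=\beta .
\]
Each $\beta_a$ is effective or zero, and $|S_a|\geq 2$ if $\beta_a=0$.
Sums over $D$ run over these finitely many types, and $\so(D)$ is the
corresponding boundary line bundle.

\begin{theorem}\label{t:1}
For every $L\in\Pic(X)$, there are isomorphisms of line bundles on $M$:
\begin{align}
 \ev_i^*L\otimes\so\Big(\sum_D\la\beta_1,L\ra D\Big)
 &\cong \ev_j^*L\otimes\cl_j^{\la\beta,L\ra}, \label{e:1}\\
 \cl_i\otimes\cl_j&\cong\so\Big(\sum_D D\Big). \label{e:2}
\end{align}
\end{theorem}

The case $X=\pp^r$ is \cite[Theorem 1]{lp}. Capping first Chern classes with
the virtual class gives \cite[Corollary 1]{lp}.

Since $M$ may be singular, we recall what $\so(D)$ means. Let $|\beta|$ be
the degree with respect to a fixed ample bundle, and call $|S_1|+|\beta_1|$
the \emph{weight} of $D$. Then:
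\begin{equation}\label{e:w}
 \text{\emph{the weights of the nodes increase strictly from $p_i$ to $p_j$.}}
\end{equation}
Indeed, by stability, the part of the curve between two such nodes carries a
marking or has positive degree. In particular, no type occurs twice on one
curve. Now $M$ maps to the stack $\fm$ of pointed nodal curves whose
components are stably labelled by curve classes. This stack is smooth, being
\'etale over the stack of prestable curves \cite[\S2]{co}. Each type defines
a nonsingular divisor in $\fm$, cut out locally by the smoothing parameter of
the node, and these divisors cross normally. The bundle $\so(D)$ is pulled
back from $\fm$. The preimage of the divisor in $M$, also written $D$, is
$M_1\times_XM_2$, where
\[
 M_1=\mbar_{0,S_1\cup\{\bullet\}}(X,\beta_1),\qquad
 M_2=\mbar_{0,S_2\cup\{\circ\}}(X,\beta_2).
\]
As usual, $\so(D)|_D\cong(\cl_\bullet\otimes\cl_\circ)^{-1}$.

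In \cite{lp}, the relations are checked on test curves, using the description
of the rational Picard group of $\mbar_{0,n}(\pp^r,d)$ in \cite{rp}.
De Jong and Starr \cite{djs} prove divisor relations of this kind by
determinants of cohomology. Bae \cite[Example 4.2]{bae}, with Fan and Wu,
extracts the Chow versions from the double ramification relations, and notes
that they also follow from relations on stacks of prestable curves.

We simply write down two sections. The one giving \eqref{e:1} is the ratio of
the constant and leading coefficients of the map, and its zeros are visible
from Vieta's formula. The general method is old. Witten \cite{w} obtained the
boundary expression for $\psi_i$ from an explicit section, and the local model
used below also appears in \cite[\S5]{djs}.

\subsection{Reconstruction}
Let $A$ be either $H^*(X)$ or $K^*(X)$, with rational coefficients.
The $K$-theory may be algebraic or topological. The following notation allows
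the two theories to be treated together ($N$ is a line bundle):
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 &\text{cohomology}&K\text{-theory}\\ \hline
 \int_M\alpha&\int_{[M]^{\rm vir}}\alpha&\chi(M,\so^{\rm vir}\otimes\alpha)\\
 g(u,v)&\int_Xu\,v&\chi(X,u\otimes v)\\
 {[N]}&e^{c_1(N)}&\text{the class of }N\\
 \epsilon(D)&c_1(\so(D))&1-[\so(-D)]\\
 \ell_a&\psi_a&[\cl_a]
\end{array}
\]
The \emph{$n$-point descendent invariants} are the numbers
\begin{equation}\label{e:inv}
 \int_M\ \prod_{a=1}^n\ell_a^{k_a}\,\ev_a^*\gamma_a,
 \qquad \gamma_a\in A,\quad k_a\geq0 .
\end{equation}

\begin{theorem}[{\cite[Theorem 2]{lp}}]\label{t:2}
Let $R\subset A$ be the subalgebra generated by a set of line bundles
(in cohomology, by their first Chern classes). Assume that $g$ is
nondegenerate on $R$, and that \eqref{e:inv} vanishes whenever
$\gamma_1,\ldots,\gamma_{n-1}\in R$ and $\gamma_n\in R^\perp$.
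Then the 1-point descendent invariants with classes in $R$ determine
recursively all descendent invariants with classes in $R$.
\end{theorem}

The original proof transfers divisor classes away from the last marking one
at a time, and then does the same with cotangent classes. It is written out in
cohomology. In $K$-theory, one must also expand the line bundle of a reducible,
nonreduced boundary divisor, and the usual inclusion--exclusion brings in
strata with arbitrarily many nodes. We replace all of this by one identity,
in which only a single node is ever split.

\begin{proposition}\label{p:1}
Let $L\in\Pic(X)$ and $k\in\zz$. Put $m=\la\beta,L\ra-k$ and
$m_D=\la\beta_1,L\ra-k$. For every class $\alpha$ on $M$,
\begin{equation}\label{e:rec}
 \int_M\alpha\,[\ev_i^*L\otimes\cl_i^k]
 =\int_M\alpha\,[\ev_j^*L\otimes\cl_j^{m}]
 -\sum_D\int_D\alpha\,[\ev_\bullet^*L]\,\Psi_{m_D}.
\end{equation}
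Here $\Psi_s$ is, respectively, the power series or the Laurent polynomial
\[
 \frac{e^{s\psi_\bullet}-e^{-s\psi_\circ}}{\psi_\bullet+\psi_\circ},
 \qquad\qquad
 \frac{[\cl_\circ]^{-s}-[\cl_\bullet]^{s}}{1-[\cl_\bullet][\cl_\circ]} .
\]
\end{proposition}

The idea is to twist by the boundary divisors in order of weight. On each
divisor, the twists already made are exactly those which Theorem \ref{t:1}
needs to carry the insertion from $p_i$ to the node. They therefore disappear
from the formula.

Bertram and Kley \cite{bk} obtained reconstruction in cohomology
independently, by localization on the graph space. When line bundles generate
$K^*(X)$, Iritani, Milanov and Tonita \cite{imt} and Givental \cite{gi} have
given other proofs in $K$-theory. These rest on a $q$-difference module
structure, which comes from the quantum Hirzebruch--Riemann--Roch theorem
\cite{gt} or from virtual localization \cite[\S2]{imt}. The shift operators of
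\cite{imt} are the closest relatives of \eqref{e:rec} known to us.
Our proof uses no localization, Riemann--Roch theorem, or WDVV equation.
Beyond the classical values in degree 0, it needs two properties of the
virtual theory: splitting along one divisor, and the string equation.
Both are stated below.

\section{Proofs}

\subsection{Proof of Theorem \ref{t:1}}
First let $X=\pp^r$, $L=\so(1)$, and $d=\la\beta,L\ra$. Here $M$ is smooth over
$\fm$, since $H^1(C,f^*T_{\pp^r})=0$ for every genus 0 stable map $f$
\cite{fp}. So $M$ is nonsingular, and the divisor of a rational section of a
line bundle can be computed at maps with at most one node.

If the domain of $f$ is nonsingular, choose a coordinate $z$ on it with
$z(p_i)=0$ and $z(p_j)=\infty$, and put $w=1/z$. Write
\[
 f(z)=[\,v_0+v_1z+\cdots+v_dz^d\,],\qquad v_a\in\mathbb{C}^{r+1}.
\]
The vectors $v_0$ and $v_d$ span the fibers of $\ev_i^*L^{-1}$ and
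$\ev_j^*L^{-1}$. The expressions
\[
 \sigma=v_0\otimes v_d^{-1}\otimes(dw|_{p_j})^{d},\qquad
 \rho=dz|_{p_i}\otimes dw|_{p_j}
\]
do not change when $z$ or the polynomial is rescaled. Away from the boundary,
they are therefore nowhere vanishing sections of
$\ev_i^*L^{-1}\otimes\ev_j^*L\otimes\cl_j^d$ and of $\cl_i\otimes\cl_j$.

Now let $f$ have one node. Work on a small \'etale neighborhood $U$ of $f$,
where the smoothing parameter $t$ is a reduced equation for the boundary.
Contracting the component which does not contain $p_j$ presents the universal
curve as the blow-up of $U\times\pp^1$ along a section over $\{t=0\}$.
Normalize the coordinate $z$ of $\pp^1$ as above. Then $dw|_{p_j}$ generates
$\cl_j$. A general linear form $x$ on $\mathbb{C}^{r+1}$ cuts out $d$ disjoint
sections $q_1,\ldots,q_d$ of the universal curve, which avoid the node and the
markings. In the frame given by $\ev_i^*x$, $\ev_j^*x$ and $dw|_{p_j}$,
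Vieta's formula reads
\[
 \sigma=\frac{x(v_0)}{x(v_d)}=(-1)^d\,z(q_1)\cdots z(q_d).
\]

If the node does not separate $p_i$ from $p_j$, the contracted component lies
over a point $z\neq0,\infty$. All the $z(q_a)$ are units and $dz|_{p_i}$
generates $\cl_i$. Thus $\sigma$ and $\rho$ have order $0$ along $\{t=0\}$.

If the node does separate them, the contracted component contains $p_i$, and
$z/t$ is a coordinate on it, with its zero at $p_i$ and its pole at the node.
This component carries $\la\beta_1,L\ra$ of the points $q_a$. For these,
$z(q_a)/t$ is a unit, and for the others $z(q_a)$ is a unit. Moreover
$t^{-1}dz|_{p_i}$ generates $\cl_i$. Thus $\sigma$ has order $\la\beta_1,L\ra$
and $\rho$ has order $1$. This proves \eqref{e:1} and \eqref{e:2} for
$(\pp^r,\so(1))$.

For any $X$, a very ample $L$ gives a morphism $M\to\mbar_{0,n}(\pp^r,d)$ which
preserves the domain curves, hence the cotangent lines and the smoothing
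parameters. The boundary bundle of type $(S_1,d_1|S_2,d_2)$ pulls back to the
product of the $\so(D)$ with the same $S_1$ and with $\la\beta_1,L\ra=d_1$.
So \eqref{e:1} and \eqref{e:2} follow by pull-back. Finally, \eqref{e:1} is
multiplicative in $L$, and very ample bundles generate the group $\Pic(X)$.
\qed

\subsection{Proof of Proposition \ref{p:1}}
The splitting axiom says that multiplying the virtual class (or virtual
structure sheaf) of $M$ by $\epsilon(D)$ gives that of $D$, which in turn is
the Gysin pull-back of that of $M_1\times M_2$ by the diagonal of $X$.
See \cite{be} and \cite[Proposition 7.2]{bf} for cohomology, and
\cite[Propositions 3, 6, 7]{lee} for $K$-theory. Hence, for classes $\alpha$
on $M$ and $\alpha_a$ on $M_a$,
\begin{equation}\label{e:split}
 \int_M\epsilon(D)\,\alpha=\int_D\alpha,\qquad
 \int_D\alpha_1\alpha_2=g(\ev_{\bullet*}\alpha_1,\ev_{\circ*}\alpha_2),
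\end{equation}
where the push-forwards are taken against the virtual classes or sheaves.

Divide \eqref{e:1} by the $k$-th power of \eqref{e:2} to obtain
\begin{equation}\label{e:move}
 \ev_i^*L\otimes\cl_i^k\otimes\so\Big(\sum_Dm_DD\Big)
 \cong\ev_j^*L\otimes\cl_j^{m}.
\end{equation}
Choose a total order on the types in which the weight is nondecreasing, and set
\[
 N_D=\ev_i^*L\otimes\cl_i^k\otimes\so\Big(\sum_{D'<D}m_{D'}D'\Big).
\]
Performing the twists in \eqref{e:move} one after another gives the
telescoping sum
\begin{equation}\label{e:tel}
 [\ev_j^*L\otimes\cl_j^m]-[\ev_i^*L\otimes\cl_i^k]
 =\sum_D\epsilon(D)\,[N_D]\,\frac{[\so(D)]^{m_D}-1}{\epsilon(D)} .
\end{equation}
The fraction stands for a power series in $c_1(\so(D))$, or a Laurent
polynomial in $[\so(D)]$.

Consider a curve with a node of type $D$. By \eqref{e:w}, another node on the
path from $p_i$ to $p_j$ has type $D'<D$ exactly when it comes earlier, that
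is, when it separates $p_i$ from $p_\bullet$ on the first half of the curve.
The boundary divisors of $\fm$ cross normally, so the restriction of
$\sum_{D'<D}m_{D'}D'$ to $D$ is a sum over the types on $M_1$ separating $i$
from $\bullet$, with the same coefficients $m_{D'}$. These depend only on the
degree on the side of $p_i$. Thus $N_D|_D$ is the pull-back of the left side
of \eqref{e:move} for the space $M_1$ and the markings $i,\bullet$, and so
\[
 N_D|_D\cong\ev_\bullet^*L\otimes\cl_\bullet^{m_D}.
\]
Since $\so(D)|_D\cong(\cl_\bullet\otimes\cl_\circ)^{-1}$, the coefficient of
$\epsilon(D)$ in \eqref{e:tel} restricts to $[\ev_\bullet^*L]\,\Psi_{m_D}$ on
$D$. Multiply \eqref{e:tel} by $\alpha$ and integrate using \eqref{e:split}.
\qed

\subsection{Proof of Theorem \ref{t:2}}
Let $G\subset\Pic(X)$ be the subgroup generated by the given line bundles.

\begin{lemma}\label{l:1}
The algebra $R$ is the linear span of the classes $[L]$ with $L\in G$.
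The algebra $\qq[\ell_a]$ is the linear span of the classes $[\cl_a^k]$ with
$k\in\zz$.
\end{lemma}

\begin{proof}
In cohomology, $c_1(N)$ is nilpotent, so each of $c_1(N)$ and $e^{c_1(N)}$ is
a polynomial in the other. In $K$-theory, we must write $[L]^{-1}$ and
$[\cl_a]^{-1}$ as polynomials in $[L]$ and $[\cl_a]$. On a projective scheme,
$[N]-1$ is nilpotent for every line bundle $N$, which settles the case of $L$.
Some power $\cl_a^h$, $h>0$, descends to the coarse moduli space, which is
projective \cite{fp}. So $[\cl_a]^h-1$ is nilpotent as well.
\end{proof}

The polynomials for $\cl_a$ can be pulled back from $\mbar_{0,n}(\pp^r,d)$, so
they require no knowledge of the invariants of $X$. The pairing $g$ factors
through cohomology and is nondegenerate on $R$. Hence $R$ is finite
dimensional and $A=R\oplus R^\perp$. Let $\{T_b\}$ and $\{T^b\}$ be dual bases
of $R$.

We argue by induction on $n+|\beta|$. The invariants with $n=1$ are given.
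For $(n,\beta)=(3,0)$, we have $M=X$ with trivial $\cl_a$, and the invariants
are classical. In every other case, the map $\pi$ forgetting the last marking
exists. By Lemma \ref{l:1}, we may take the last insertion to be
$[\ev_n^*L\otimes\cl_n^k]$ with $L\in G$. Apply \eqref{e:rec} with $i=n$,
$j=1$, and $\alpha$ the product of the other insertions. By Lemma \ref{l:1}
again, every integrand on the right is a polynomial in the classes $\ell_a$
and in pull-backs of classes of $R$.

The first term has no insertion at the last marking. It reduces to
$(n-1)$-point invariants of $R$ by the string equation \cite{w},
\cite[\S4.4]{lee}: the virtual class and sheaf are pulled back by $\pi$, as
are the evaluation classes for $a<n$, and for $\mu=\prod_{a<n}\ell_a^{k_a}$ we
have, respectively,
\[
 \pi_*\mu=\sum_{a:\,k_a>0}\mu/\ell_a,\qquad\qquad
 \pi_*\mu=\mu+\sum_{a<n}\sum_{s=1}^{k_a}\mu/\ell_a^{s}.
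\]

By \eqref{e:split}, the term of $D$ is a sum of pairings $g(u,v)$, where
$u=\ev_{\bullet*}\alpha_1$, $v=\ev_{\circ*}\alpha_2$, and $\alpha_1,\alpha_2$
are descendent integrands with classes in $R$. By hypothesis, $g(\xi,v)=0$ for
all $\xi\in R^\perp$. So $u$ may be replaced by its projection to $R$, giving
\[
 g(u,v)=\sum_b\ \int_{M_1}\alpha_1\,\ev_\bullet^*T_b\ \cdot
 \int_{M_2}\alpha_2\,\ev_\circ^*T^b .
\]
Stability gives $|S_2|+|\beta_2|\geq2$, so that
$|S_1|+1+|\beta_1|<n+|\beta|$, and likewise with $1$ and $2$ exchanged.
Both factors are therefore known by induction. \qed

\section{Examples}

Let $X=\pp^1$ and $L=\so(1)$, and let $p$ be the class of a point. We use
\eqref{e:rec} with $n=2$, $i=2$, $j=1$. Recall that
$\mbar_{0,2}(\pp^1,1)=\pp^1\times\pp^1$, with $\cl_1=\so(-1,1)$ and
$\cl_2=\so(1,-1)$.

\subsection{Gromov--Witten invariants of $\pp^1$}
Take degree $2$, $k=0$, and $\alpha=\psi_1\ev_1^*p$. The left side of
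\eqref{e:rec} vanishes, because $\dim M=4$ and $p^2=0$. The only boundary
divisor is $D=(\pp^1)^3$, on which $\alpha$ fixes the images of $p_1$ and of
the node. Since $\Psi_1=1+\frac12(\psi_\bullet-\psi_\circ)+\cdots$, the
boundary integral is $\frac12$. Hence $0=2\int_M\psi_1^3\ev_1^*p-\frac12$, and
the string equation returns the known value
\[
 \int_{\mbar_{0,1}(\pp^1,2)}\psi_1^2\,\ev_1^*p=\frac14 .
\]

\subsection{Quantum $K$-invariants of $\pp^1$}
Write $(\gamma\cl^a,\gamma'\cl^b)_d$ for the 2-point invariants of degree $d$,
and note that $L=1+p$ and $pL=p$. By the string equation, the 1-point formula
of Givental and Lee \cite{gl} is equivalent to
\[
 \sum_{a\geq0}q^a\,(\gamma\cl^a,1)_d
 =\chi\Big(\pp^1,\ \gamma\prod_{s=1}^d(1-q^sL^{-1})^{-2}\Big).
\]
For $s>0$ we have $\Psi_s=\sum_{b=1}^s\cl_\bullet^{s-b}\cl_\circ^{-b}$. If
$M_2$ has degree 1, then $\ev_{\circ*}(\cl_\circ^{-b}\,\ev_1^*p)=L^b$.
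With $\alpha=\ev_1^*p$, the recursion gives
\begin{align*}
 (p,L)_2&=(p\cl^2,1)_2-(L^2,1)_1=5-3=2,\\
 (p,L\cl^{-1})_2&=(p\cl^3,1)_2-(L^2\cl+L^3,1)_1=8-8=0,\\
 (p,L)_3&=(p\cl^3,1)_3-(L^2\cl+L^3,1)_2-(p,L\cl^{-1})_2\\
 &=10-8-0=2.
\end{align*}
As $(p,1)_d=1$, we find $(p,p)_2=(p,p)_3=1$. The first value agrees with
\cite[\S2.2]{lp}. In degree 3, the two boundary divisors meet and one of them
has multiplicity 2, yet no integral over their intersection is needed.

\end{document}
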